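\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{ackn*}{Acknowledgement}
\numberwithin{equation}{section}

\newcommand\act{\mathbin{\scriptscriptstyle\bullet}}
\newcommand\BBB{\mathcal{B}^{+}}
\newcommand\CCC{\mathcal{C}}
\newcommand\CLD{\mathcal{LD}^{+}}
\newcommand\MLD{\mathrm{LD}^{+}}
\newcommand\dive{\preccurlyeq}
\newcommand\LG[1]{(\mathsf{LG}_{#1})}
\newcommand\op{\star}
\newcommand\RH{\mathrm{ht}}
\newcommand\sh{\mathrm{sh}}

\begin{document}

\hfill{\tiny 2026-12}

\title{Sorting, self-distributivity, and braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dehornoy's theorem that the category
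of the self-distributivity law is left-Garside and projects onto the category
of positive braids with preservation of right-lcm's. We number the operation
symbols of a term and distribute a symbol over larger ones only. This sorting
process terminates, and its uniqueness yields both the Garside map and the cube
condition, with no case analysis on triples of generators. It also shows that
the category is not regular, contrary to a conjecture of Dehornoy.
\end{abstract}

\maketitle

Garside's analysis of positive braids~\cite{Gar} rests on cancellation, on
least common multiples, and on the half-twist. Dehornoy discovered that all
three have counterparts for the law
\begin{equation}
\tag{LD}
x(yz) = (xy)(xz),
\end{equation}
see~\cite{Dfb, Dgd, Dgg}. In~\cite[Theorem~6.1]{Dht} he condensed this theory
into one statement about a category~$\CLD$, whose morphisms record how a term
is expanded using~(LD):
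\begin{quote}
\emph{$\CLD$ is left-Garside, and it maps onto the category of positive braids
by a functor that preserves right-lcm's.}
\end{quote}
The proof in~\cite{Dht} imports its two main ingredients from the
monograph~\cite{Dgd}. One is the cube condition for triples of generators
(Proposition~VIII.1.9), which is checked according to the relative positions of
three nodes in a tree. The other is a pair of divisibility properties of
recursively defined elements~$\Delta_t$ (Lemmas~VII.3.16 and~VII.3.17), which
come from inductive computations with words. The theory of subword reversing,
for~(LD) and for braids, then completes the argument. A later account of the
subject is \cite[Chapter~XI]{Fou}.

Here we prove the theorem from the definitions (Theorem~\ref{T:Main}), and
obtain both ingredients from one construction. Attach integers to the operation
symbols, and allow the replacement
$$u \op_i (v \op_j w) \longrightarrow (u \op_i v) \op_j (u \op_i w)$$
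only when $(i,j)$ lies in a prescribed transitive set~$E$ of increasing pairs.
If the symbols are initially numbered from left to right, then
\begin{quote}
\emph{the process stops, and all ways of completing it give the same morphism}
\end{quote}
(Proposition~\ref{P:Sort}). We use this in three ways.

First, let $E$ consist of all increasing pairs. The recursive definition
of~$\Delta_t$ describes one way of completing the process. So the divisors
of~$\Delta_t$ are the partial sortings, and no computation with~$\Delta_t$ is
needed.

Second, given three generators, let $E$ be the transitive closure of the three
pairs they involve. A partial sorting that is divisible by the three generators
must be complete, hence it is unique. This gives the cube condition for all
triples at once. The cube condition for braids follows by projection, so we do
not even need Garside's results.

Third, we settle the question left open by the other main result
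of~\cite{Dht}, Theorem~6.2, which says that the Embedding Conjecture (the
right-cancellativity of~$\CLD$) holds if $\CLD$ is regular. Regularity is
Conjecture~6.11 there. We find that
\begin{quote}
\emph{$\CLD$ is not regular}
\end{quote}
(Theorem~\ref{T:Regular}). Thus the implication is true, but vacuously. We
prove nothing about the Embedding Conjecture itself.

\begin{ackn*}
Section~\ref{S:Cat} is not new: it is the induction behind Garside's
Theorem~H~\cite{Gar}, in the general form due to Dehornoy~\cite{Dgd, Dgp}, and
tiled squares stand for his reversing diagrams. Families of mutually
distributive operations occur in~\cite{Lar, Dgd}. The closest relative of our
tame terms is Dehornoy's description of simple elements by terms in which no
variable covers itself~\cite{Dgg}. Proposition~\ref{P:Sort} is Newman's
argument~\cite{New}, applied to paths as in~\cite{SOK}, and
Lemma~\ref{L:Inv} is modelled on the inversion set of a permutation.

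Deriving lcm's and cancellation from terminating families of rewriting steps is
the theme of residual theory, where braids are handled by means of transitive
relations: see Melli\`es~\cite{Mel} and van~Oostrom~\cite{OoM}. The analogue
of~$\LG3$ for terms, rather than morphisms, is the Z-property of Dehornoy and
van~Oostrom~\cite{OoZ}. Schikora's thesis~\cite{Sch} is devoted to the
orthogonality of self-distributivity; we have not been able to consult it, and
claim no priority over it. What we believe to be new is the derivation of the
theorem from sorting, especially the proof of Proposition~\ref{P:CubeLD}, and
Theorem~\ref{T:Regular}.
\end{ackn*}

Section~\ref{S:Cat} contains the general criterion. In Section~\ref{S:LD} we
define~$\CLD$ and its projection to braids. Sorting is studied in
Section~\ref{S:Sort}, and the two theorems are proved in Section~\ref{S:Main}.
Numbers of statements in~\cite{Dht} refer to the version of October~2008.

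\section{Left-Garside categories}
\label{S:Cat}

We recall the axioms, and then prove a criterion that gives cancellation and
lcm's together.

\subsection{The axioms}

Morphisms are composed from left to right, and $1$ denotes any identity
morphism. We write $f \dive g$, and call $f$ a \emph{left-divisor} of~$g$, if
$g = fh$ for some~$h$. The divisor is \emph{proper} if one can take $h \ne 1$.
A \emph{right-lcm} is a least upper bound for~$\dive$.

\begin{defi}[\cite{Dht}]
Let $\Delta$ assign to each object~$t$ of a category~$\CCC$ a morphism
$\Delta(t)$ with source~$t$. Then $\CCC$ is \emph{left-Garside}, with
\emph{left-Garside map}~$\Delta$, if the following hold.
\begin{itemize}
\item[$\LG0$] Among the left-divisors of a morphism there is no infinite
sequence in which each entry is a proper left-divisor of the next.
\item[$\LG1$] $fg = fh$ implies $g = h$.
\item[$\LG2$] Two morphisms with a common right-multiple have a right-lcm.
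\item[$\LG3$] Each nontrivial morphism with source~$t$ shares a nontrivial
left-divisor with~$\Delta(t)$; and, if $f: t \to t'$ left-divides~$\Delta(t)$,
then $\Delta(t) \dive f\Delta(t')$.
\end{itemize}
\end{defi}

\subsection{Tiled squares}

\begin{defi}
A category is \emph{complemented} if it is equipped with

$(i)$ a presentation that has exactly one relation, of the form
$a\,C(a,b) = b\,C(b,a)$, for each pair of distinct generators with the same
source, and no other relation;

$(ii)$ an integer-valued \emph{length}~$\ell$ that is positive on generators
and satisfies $\ell(fg) = \ell(f) + \ell(g)$.

\noindent We put $C(a,a) = 1$.
\end{defi}

The length implies~$\LG0$, and also that right-lcm's are unique when they
exist.

A \emph{square} is a quadruple of morphisms $(f,g;g',f')$ with $fg' = gf'$. Its
\emph{transpose} is $(g,f;f',g')$. \emph{Pasting} the two squares
$$\begin{CD}
\cdot @>{f_1}>> \cdot @>{f_2}>> \cdot\\
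@V{g}VV @VV{g'}V @VV{g''}V\\
\cdot @>>{f'_1}> \cdot @>>{f'_2}> \cdot
\end{CD}$$
produces the square $(f_1f_2, g; g'', f'_1f'_2)$.

\begin{defi}
In a complemented category, the squares $(a,b;C(a,b),C(b,a))$, with $a = b$
allowed, are called \emph{elementary}. The squares $(f,1;1,f)$ and their
transposes are \emph{trivial}. A square is \emph{tiled} if it is obtained from
elementary and trivial squares by pasting and transposing. A square
$(f,g;g',f')$ is \emph{exact} if
\begin{equation}
\label{E:Exact}
fx = gy \quad\text{implies}\quad x = g'z \text{ and } y = f'z
\text{ for some } z.
\end{equation}
\end{defi}

If $(f,g;g',f')$ is exact, then $fg'$ is the right-lcm of~$f$ and~$g$.
Exactness of $(a,a;1,1)$ means that $a$ can be cancelled on the left.

\subsection{The cube condition}

\begin{defi}
A complemented category satisfies the \emph{cube condition} if, for all
generators $a,b,c$ with the same source, there are a tiled square
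$(C(c,a),C(c,b);p,q)$ and a morphism~$r$ such that
\begin{equation}
\label{E:Cube}
C(a,c)\,p = C(a,b)\,r \quad\text{and}\quad C(b,c)\,q = C(b,a)\,r.
\end{equation}
\end{defi}

\begin{prop}
\label{P:Exact}
In a complemented category that satisfies the cube condition, every tiled
square is exact. In particular, $\LG1$ holds.
\end{prop}

\begin{proof}
Call a square \emph{$n$-exact} if \eqref{E:Exact} holds whenever
$\ell(fx) \le n$. Trivial squares are $n$-exact. Transposing preserves
$n$-exactness, and so does pasting: apply~\eqref{E:Exact} in the first square,
then in the second. We show by induction on~$n$ that all tiled squares are
$n$-exact. It suffices to treat elementary squares, for which the case $n = 0$
is vacuous.

Fix $h \ne 1$ with $\ell(h) \le n$, and consider the pairs $(a,x)$ such that
$a$ is a generator and $ax = h$. Write $(a,x) \sim (b,y)$ if $x = C(a,b)z$ and
$y = C(b,a)z$ for some~$z$. We must show that any two pairs are related. The
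relation~$\sim$ is reflexive and symmetric. Each path of generators
representing~$h$ gives a pair, by splitting off its first letter, and every
pair arises in this way. Applying one defining relation to the path gives an
equal or a related pair. So it is enough to prove that $\sim$ is transitive.

Assume $(a,x) \sim (c,w) \sim (b,y)$, say
$$x = C(a,c)x', \qquad w = C(c,a)x' = C(c,b)y', \qquad y = C(b,c)y'.$$
Take $p,q,r$ as in the cube condition. As $\ell(w) < n$, the induction
hypothesis gives~$z$ with $x' = pz$ and $y' = qz$. By~\eqref{E:Cube}, we have
$x = C(a,b)rz$ and $y = C(b,a)rz$, that is, $(a,x) \sim (b,y)$.
\end{proof}

\section{The category $\CLD$}
\label{S:LD}

The objects described in this section are those of~\cite[Section~5]{Dht}. We
only add colours.

\subsection{Coloured terms}

\emph{Terms} are built from variables $x_1, x_2, \dots$ with a binary
symbol~$\op$. We view them as binary trees, and \emph{node} always means inner
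node. The \emph{size} of~$t$ is its number of nodes. Its
\emph{right-height}~$\RH(t)$ is the number of nodes on its rightmost branch.
Subterms are located by \emph{addresses}, which are words in~$0$ (left) and~$1$
(right); the empty address is~$\epsilon$.

In a \emph{coloured term}, each node carries an integer, its \emph{colour}. We
write~$\op_i$ for a node of colour~$i$, and call it an \emph{$i$-node}. The
letter~$D_\alpha$ \emph{applies} to a coloured term if the subterm at
address~$\alpha$ has the form $u \op_i (v \op_j w)$. It then performs on that
subterm the \emph{step}
\begin{equation}
\label{E:Step}
u \op_i (v \op_j w) \longrightarrow (u \op_i v) \op_j (u \op_i w),
\end{equation}
whose \emph{type} is the pair~$(i,j)$. A word~$W$ in the letters~$D_\alpha$
acts letter by letter, and the result is denoted $s \act W$ when it exists.
Forgetting the colours gives the action on ordinary terms. A step increases the
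size. It preserves the right-height, and the set of colours of the rewritten
subterm.

\subsection{The relations}

\begin{defi}
\label{D:MLD}
The monoid~$\MLD$ is generated by the letters~$D_\alpha$, subject to the
following relations for all addresses $\alpha, \beta, \gamma$:\footnote{In
\cite[Lemma~5.3]{Dht} the first letter of the critical relation is missing, by
a misprint; the accompanying figure has the form given here.}
\begin{align*}
D_{\alpha0\beta} D_{\alpha1\gamma} &= D_{\alpha1\gamma} D_{\alpha0\beta}
&&\text{(parallel)},\\
D_{\alpha0\beta} D_\alpha &= D_\alpha D_{\alpha00\beta} D_{\alpha10\beta}
&&\text{(nested)},\\
D_{\alpha10\beta} D_\alpha &= D_\alpha D_{\alpha01\beta}
&&\text{(nested)},\\
D_{\alpha11\beta} D_\alpha &= D_\alpha D_{\alpha11\beta}
&&\text{(nested)},\\
D_\alpha D_{\alpha1} D_\alpha &= D_{\alpha1} D_\alpha D_{\alpha1} D_{\alpha0}
&&\text{(critical)}.
\end{align*}
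\end{defi}

\begin{lemm}
\label{L:Rel}
Consider one of these relations and a coloured term~$s$. Either side applies
to~$s$ if and only if the first letters of both sides do. In that case the two
sides produce the same coloured term and use the same set of types. This set
lies in the transitive closure of the types of the two first steps.
\end{lemm}

\begin{proof}
We may assume $\alpha = \epsilon$. In the parallel relation, two steps take
place in disjoint subterms.

For the three nested relations, each of the applicability conditions says that
$s = u \op_i (v \op_j w)$ and that $D_\beta$ applies to~$u$, $v$, or~$w$,
respectively. One side performs~$D_\beta$ in that subterm and
then~\eqref{E:Step}. The other performs~\eqref{E:Step} and then~$D_\beta$ in
each copy of that subterm. So the results and the types agree.

For the critical relation, each condition involves~$D_1$ and so requires
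$\RH(s) \ge 3$, that is, $s = u \op_i (v \op_j (w \op_k z))$. Both sides
transform this term into
$$((u \op_i v) \op_j (u \op_i w)) \op_k ((u \op_i v) \op_j (u \op_i z)).$$
The successive types are $(i,j), (i,k), (j,k)$ for the left side, and
$(j,k), (i,k), (i,j), (i,j)$ for the right side.
\end{proof}

So $s \act g$ makes sense for~$g$ in~$\MLD$.

\begin{defi}
The objects of~$\CLD$ are the (uncoloured) terms. Its morphisms from~$t$
to~$t'$ are the triples $(t,g,t')$ with $g \in \MLD$ and $t \act g = t'$.
\end{defi}

We write~$g$ for the triple when the source is clear. By Lemma~\ref{L:Rel},
$\CLD$ is presented by the steps and the applicable instances of the relations.
Two distinct addresses either are incomparable, or are $\alpha$ and one of
$\alpha0\beta$, $\alpha10\beta$, $\alpha11\beta$, $\alpha1$. So two distinct
steps with the same source begin exactly one relation. Hence $\CLD$ is
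complemented, the length of a morphism being the increase in size.

If $s$ is a colouring of the source of~$f$, Lemma~\ref{L:Rel} also shows that
the set $\tau(s,f)$ of the types of the steps of~$f$ does not depend on the
word representing~$f$. Clearly
\begin{equation}
\label{E:Types}
\tau(s,fg) = \tau(s,f) \cup \tau(s \act f, g).
\end{equation}

\subsection{The element $\Delta_t$}

For $e = 0, 1$, let $\sh_e$ be the endomorphism $D_\alpha \mapsto D_{e\alpha}$
of~$\MLD$. Thus $\sh_0(g)$ and~$\sh_1(g)$ perform~$g$ in the left and in the
right subterm.

\begin{defi}
\label{D:Delta}
If $t$ is a variable, put $\phi(t) = t$ and $\delta_t = \Delta_t = 1$. If
$t = t_0 \op t_1$, let $\phi(t)$ be obtained from~$\phi(t_1)$ by replacing each
leaf~$x$ with $\phi(t_0) \op x$, and put
$$\delta_t = D_\epsilon \, \sh_0(\delta_{t_0}) \, \sh_1(\delta_{t_1}), \qquad
\Delta_t = \sh_0(\Delta_{t_0}) \, \sh_1(\Delta_{t_1}) \, \delta_{\phi(t_1)}.$$
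Finally, put $\Delta(t) = (t, \Delta_t, \phi(t))$.
\end{defi}

That $\Delta(t)$ is a morphism will be part of Proposition~\ref{P:Delta}.

\subsection{Connection with braids}

The objects of the category~$\BBB$ are the integers $n \ge 0$ (we include~$0$,
the right-height of a variable). Its morphisms are loops, and those at~$n$ form
the monoid~$B_n^+$ generated by the $\sigma_i$, $1 \le i < n$, subject to
$$\sigma_i\sigma_j = \sigma_j\sigma_i \ \text{ for } |i-j| \ge 2, \qquad
\sigma_i\sigma_j\sigma_i = \sigma_j\sigma_i\sigma_j \ \text{ for } |i-j| = 1.$$
With the word length, $\BBB$ is complemented. Put $\pi(D_\alpha) = \sigma_i$ if
$\alpha = 1^{i-1}$, and $\pi(D_\alpha) = 1$ if $\alpha$ contains a~$0$.

\begin{lemm}
\label{L:Proj}
The maps $\RH$ and~$\pi$ define a surjective functor
$[\pi,\RH]: \CLD \to \BBB$. It sends elementary squares to elementary or
trivial squares, hence tiled squares to tiled squares.
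\end{lemm}

\begin{proof}
The letter~$D_{1^{i-1}}$ applies to~$t$ exactly when $i < \RH(t)$, and steps
preserve~$\RH$. So each path from~$t$ projects to a word in the generators
of~$B^+_{\RH(t)}$, and each such word lifts to a path from~$t$.

Now read the relations of Definition~\ref{D:MLD} as squares. If $\alpha$
contains a~$0$, everything is sent to~$1$. Otherwise, the critical relation
becomes a braid relation of length three, and the last nested relation becomes
one of length two if $\beta$ contains no~$0$. In all remaining cases two
opposite edges are sent to~$1$ and the other two have the same image. Finally,
$(a,a;1,1)$ is sent to $(\pi(a),\pi(a);1,1)$.
\end{proof}

\section{Sorting}
\label{S:Sort}

We now restrict the types of the steps, which makes expansion a finite process.

\subsection{Tame terms}

\begin{defi}
A coloured term~$s$ is \emph{tame} if, for each subterm $u \op_i v$, all
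colours of~$u$ are smaller than~$i$, and $i$ does not occur in~$v$. An
\emph{ascent} of~$s$ is a pair $(i,j)$ with $i < j$ such that some $j$-node
lies in the right subtree of some $i$-node. The set of ascents is
denoted~$A(s)$. A step of type~$(i,j)$ is \emph{ascending} if $i < j$.
\end{defi}

The type of an ascending step from~$s$ belongs to~$A(s)$.

The \emph{standard colouring}~$\hat t$ of a term~$t$ numbers its symbols~$\op$
by $1, 2, 3, \dots$ from left to right, as in
$(x \op_1 x) \op_2 (x \op_3 x)$. It is tame. Whenever a $j$-node of~$\hat t$
lies in the right subtree of an $i$-node, we have $i < j$. In particular, every
step from~$\hat t$ is ascending.

\begin{lemm}
\label{L:Tame}
Assume that $s$ is tame, and that $s'$ is obtained from~$s$ by an ascending
step of type~$(i,j)$.

$(i)$ The term~$s'$ is tame, and $A(s') \subseteq A(s)$.

$(ii)$ If the nodes of~$s$ have distinct colours, then $(i,j) \notin A(s')$.
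\end{lemm}

\begin{proof}
$(i)$ Each node of~$s'$ is a copy of a node of~$s$. With the notation
of~\eqref{E:Step}, the only node whose left or right subtree can acquire a new
colour is the displayed $j$-node. The acquired colours are~$i$ and those
of~$u$. By tameness they are at most~$i$, hence smaller than~$j$. So they
neither violate tameness nor create an ascent.

$(ii)$ The term~$s'$ has one $j$-node, and its only $i$-nodes are the two
children of that node.
\end{proof}

In a tame term no colour is repeated along a branch. So a tame term with
$n$~colours has size less than~$2^n$. As steps increase the size and create no
colour, \emph{the sequences of ascending steps from a given tame term have
bounded length}.

\subsection{The sorting morphism}

\begin{defi}
A \emph{precedence} is a transitive set~$E$ of pairs of integers $(i,j)$ with
$i < j$. Given a coloured term~$s$, we call~$f$ an \emph{$E$-morphism from~$s$}
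if $\tau(s,f) \subseteq E$. We call~$s$ \emph{$E$-sorted} if no step from~$s$
has its type in~$E$. When $E$ consists of all increasing pairs, we say
\emph{ascending} and \emph{sorted}.
\end{defi}

By~\eqref{E:Types}, $fg$ is an $E$-morphism from~$s$ if and only if $f$ is one
from~$s$ and $g$ is one from~$s \act f$.

\begin{prop}
\label{P:Sort}
Assume that $s$ is tame and $E$ is a precedence.

$(i)$ For all $E$-morphisms $f,g$ from~$s$, there is a tiled square
$(f,g;g',f')$ such that $fg'$ is an $E$-morphism from~$s$.

$(ii)$ Exactly one $E$-morphism from~$s$ leads to an $E$-sorted term. If we
denote it by~$N_E(s)$, every $E$-morphism~$f$ from~$s$ satisfies
\begin{equation}
\label{E:Sort}
N_E(s) = f \, N_E(s \act f).
\end{equation}
\end{prop}

\begin{proof}
$(i)$ We use induction on the maximal length of a sequence of ascending steps
from~$s$. If $f$ or~$g$ is trivial, take a trivial square. Otherwise write
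$f = af_1$ and $g = bg_1$, where $a,b$ are steps. As $E$ is transitive,
Lemma~\ref{L:Rel} shows that $aC(a,b) = bC(b,a)$ is an $E$-morphism. The
induction hypothesis, at $s \act a$ and then at $s \act b$, gives tiled squares
of $E$-morphisms
$$(f_1, C(a,b); h, f'_1) \quad\text{and}\quad (C(b,a)f'_1, g_1; g'_1, f').$$
Pasting the elementary square of $a,b$ with the first gives
$(f, b; h, C(b,a)f'_1)$. Pasting this with the second, along $C(b,a)f'_1$,
gives $(f, g; hg'_1, f')$.

$(ii)$ Such a morphism exists because ascending sequences are finite. If both
$f$ and~$g$ lead to $E$-sorted terms, then $g'$ and~$f'$ in~$(i)$ are trivial,
so $f = g$. Equality~\eqref{E:Sort} follows from this uniqueness.
\end{proof}

\subsection{Inversions}

For a morphism~$f$ with source~$t$, we define the set of \emph{inversions}
of~$f$ by
$$I(f) = A(\hat t) \setminus A(\hat t \act f).$$

\begin{lemm}
\label{L:Inv}
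The set~$I(f)$ is transitive.
\end{lemm}

\begin{proof}
Say that a node \emph{sees} the colour~$m$ if it lies in the right subtree of
an $m$-node, or has an $m$-node in its left subtree. After a step, each copy of
a node sees all the colours that the original saw. Indeed, the only loss
in~\eqref{E:Step} is that the displayed $j$-node leaves the right subtree of
the $i$-node, and it receives an $i$-node in its left subtree in exchange.

Now let $(i,j)$ and~$(j,k)$ belong to~$I(f)$. In~$\hat t$ each colour occurs
once, so $(i,k)$ belongs to~$A(\hat t)$, and the only $k$-node sees~$j$. Hence
every $k$-node of $\hat t \act f$ sees~$j$. None of them lies in the right
subtree of a $j$-node, since $(j,k) \in I(f)$. So each of them has a $j$-node
in its left subtree. If one of them lay in the right subtree of an $i$-node, so
would that $j$-node, contradicting $(i,j) \in I(f)$. Hence $(i,k) \in I(f)$.
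\end{proof}

\section{The main results}
\label{S:Main}

The first statement below is \cite[Theorem~6.1]{Dht}. The second, whose
terminology is recalled in Section~\ref{S:Regular}, implies
\cite[Theorem~6.2]{Dht} and refutes \cite[Conjecture~6.11]{Dht}.

\begin{thrm}
\label{T:Main}
The category~$\CLD$ is left-Garside, with the map~$\Delta$ of
Definition~\ref{D:Delta} as a left-Garside map. The functor
$[\pi,\RH]: \CLD \to \BBB$ is surjective and preserves right-lcm's.
\end{thrm}

\begin{thrm}
\label{T:Regular}
The left-Garside category~$\CLD$ is not regular.
\end{thrm}

\subsection{Simple morphisms}

A morphism with source~$t$ is \emph{simple} if it left-divides~$\Delta(t)$.

\begin{prop}
\label{P:Delta}
We have $t \act \Delta_t = \phi(t)$, and $\Delta(t)$ is the ascending morphism
that sorts~$\hat t$. Consequently, a morphism with source~$t$ is simple if and
only if it is ascending from~$\hat t$.
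\end{prop}

\begin{proof}
By induction on~$v$, the element~$\delta_v$ transforms $u \op_i v$ into the
term obtained from~$v$ by replacing each leaf~$x$ with $u \op_i x$, and its
steps have types~$(i,j)$ with $j$ a colour of~$v$. Indeed, for
$v = v_0 \op_j v_1$, its first letter gives
$(u \op_i v_0) \op_j (u \op_i v_1)$, and its other two factors treat the two
halves.

Let $s$ be any colouring of~$t$ that increases strictly from left to right. We
show by induction on~$t$ that $\Delta_t$ is ascending from~$s$ and leads to a
sorted colouring of~$\phi(t)$. This is clear for a variable. For
$s = s_0 \op_i s_1$, the first two factors of~$\Delta_t$ are ascending and lead
to $s'_0 \op_i s'_1$, where $s'_0, s'_1$ are sorted colourings of
$\phi(t_0), \phi(t_1)$. All colours of~$s'_1$ exceed~$i$, so the third factor
is ascending. It leads to~$s'_1$ with each leaf~$x$ replaced by
$s'_0 \op_i x$. In this term the right child of each $i$-node is a leaf, and
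its parent, if any, has a larger colour. So no ascending step involves an
$i$-node. As $s'_0$ and~$s'_1$ are sorted, there is no ascending step at all.

The last assertion follows from~\eqref{E:Types} and~\eqref{E:Sort}.
\end{proof}

\begin{lemm}
\label{L:Simple}
If $fg$ is simple, then so is~$g$.
\end{lemm}

\begin{proof}
Let $f$ go from~$t$ to~$t'$. Then $s = \hat t \act f$ is a tame colouring
of~$t'$, and $g$ is ascending from~$s$. We change this colouring twice, noting
that applying a map to the colours of a term applies the same map to the types
of all subsequent steps.

First break the ties: choose a colouring~$s'$ of~$t'$ with distinct colours
such that $s$ is the image of~$s'$ under a nondecreasing map. Then $s'$ is tame
and $g$ is ascending from~$s'$. By Lemma~\ref{L:Tame}$(i)$, we have
$\tau(s',g) \subseteq A(s')$.

Next rename the colours of~$s'$ so as to obtain the standard colouring of~$t'$.
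A pair in~$A(s')$ comes from a node and a node of its right subtree, so it is
renamed into an increasing pair. Hence $g$ is ascending from the standard
colouring, that is, it is simple.
\end{proof}

\subsection{The cube condition in $\CLD$}

\begin{prop}
\label{P:CubeLD}
The categories $\CLD$ and~$\BBB$ satisfy the cube condition.
\end{prop}

\begin{proof}
Let $a,b,c$ be steps with source~$t$, and let $E$ be the transitive closure of
their types from~$\hat t$. It is a precedence. By Lemma~\ref{L:Rel}, the
elementary squares on $a,b,c$ consist of $E$-morphisms.
Proposition~\ref{P:Sort}$(i)$, applied at $\hat t \act c$, gives a tiled square
$(C(c,a),C(c,b);p,q)$ such that
$$f = c\,C(c,a)\,p = a\,C(a,c)\,p = b\,C(b,c)\,q$$
is an $E$-morphism from~$\hat t$.

Each of $a,b,c$ is the first step of an ascending path representing~$f$. By
Lemma~\ref{L:Tame}, their three types belong to~$I(f)$. By Lemma~\ref{L:Inv},
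we deduce $E \subseteq I(f)$. So no ascent of $\hat t \act f$ lies in~$E$, and
$\hat t \act f$ is $E$-sorted.

Put $r = N_E(s)$, where $s = \hat t \act aC(a,b) = \hat t \act bC(b,a)$.
Proposition~\ref{P:Sort}$(ii)$ gives
$$C(a,c)\,p = N_E(\hat t \act a) = C(a,b)\,r, \qquad
C(b,c)\,q = N_E(\hat t \act b) = C(b,a)\,r,$$
which is~\eqref{E:Cube}.

Any three generators of~$B_n^+$ are the images of three steps from one term of
right-height~$n$. By Lemma~\ref{L:Proj}, the images of the corresponding
$p,q,r$ witness the cube condition in~$\BBB$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

\begin{proof}
The category~$\CLD$ is complemented, so it satisfies~$\LG0$. By
Propositions~\ref{P:Exact} and~\ref{P:CubeLD}, tiled squares are exact both
in~$\CLD$ and in~$\BBB$. In particular, $\CLD$ satisfies~$\LG1$.

By Proposition~\ref{P:Delta}, every step is simple, which gives the first half
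of~$\LG3$. If $\Delta(t) = fg$ with $f: t \to t'$, then $g \dive \Delta(t')$ by
Lemma~\ref{L:Simple}. Hence $\Delta(t) \dive f\Delta(t')$, which is the second
half.

By Propositions~\ref{P:Sort}$(i)$ and~\ref{P:Delta} and Lemma~\ref{L:Simple},
two simple morphisms with the same source can be completed to a tiled square
whose four edges are simple. Let $f,g$ be arbitrary morphisms with the same
source. Write them as products of steps, and fill the resulting rectangular
grid row by row with such squares. We obtain a tiled square $(f,g;g',f')$. It
is exact, so $fg'$ is the right-lcm of~$f$ and~$g$. This proves~$\LG2$.

By Lemma~\ref{L:Proj}, the functor $[\pi,\RH]$ is surjective, and the image of
the last square is tiled, hence exact. So the image of~$fg'$ is the right-lcm
of the images of~$f$ and~$g$.
\end{proof}

\begin{rema}
The monoid version, \cite[Proposition~6.3]{Dht}, follows. It asserts in
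addition that $\MLD$ satisfies $\LG0$--$\LG2$, and that finitely many elements
always apply to a common term. For the latter, take a term all of whose leaves
are deep enough: steps do not decrease the minimal depth of a leaf. Then $\LG0$
and~$\LG1$ pass from~$\CLD$ to~$\MLD$. For~$\LG2$, let $h$ be the right-lcm of
$f,g$ computed at some term~$t$, and let $k$ be any common right-multiple
in~$\MLD$. Compute the right-lcm~$h'$ of $f,g$ at a term to which both $h$
and~$k$ apply. Then $h'$ left-divides~$h$, so it applies to~$t$, and therefore
$h \dive h' \dive k$.
\end{rema}

\subsection{Failure of regularity}
\label{S:Regular}

For a simple morphism~$f$ with source~$t$, define~$f^*$ by $ff^* = \Delta(t)$.
It is simple by Lemma~\ref{L:Simple}. Put $\phi(f) = f^{**}$. A composable pair
$(f,g)$ of nontrivial simple morphisms is \emph{normal} if every simple
left-divisor of~$fg$ left-divides~$f$. Following~\cite{Dht}, the category is
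\emph{regular} if $(\phi(f),\phi(g))$ is normal whenever $(f,g)$ is.

\begin{proof}[Proof of Theorem~\ref{T:Regular}]
We work with terms of right-height~$3$. A morphism~$h$ induces a
permutation~$\bar h$ of the three positions on the rightmost branch:
$D_\epsilon$ exchanges the first two colours, $D_1$ exchanges the last two, and
the other steps move none. In a standard colouring these colours are $(i,j,k)$
with $i < j < k$, and after sorting they must be $(k,j,i)$. So every
$\Delta(t)$ induces the reversal~$\omega$. For $h$ simple we deduce
$$\overline{h^*} = \bar h^{-1}\omega, \qquad
\overline{\phi(h)} = \omega\,\bar h\,\omega.$$

Let $f = D_\epsilon D_1$, with source $x \op (x \op (x \op x))$, and let
$g = D_1 D_\epsilon D_1$, with source the target of~$f$. Both are simple, by
the lists of types in the proof of Lemma~\ref{L:Rel}. No side of a relation
occurs in the word $D_\epsilon D_1 D_1 D_\epsilon D_1$, so the left-divisors
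of~$fg$ are the prefixes of this word. Its third step has type~$(3,1)$ and is
not ascending. Hence $(f,g)$ is normal.

We have $\bar g = \omega$, so $g^*$ leaves the three colours in place. Thus
$g^*D_1$ is ascending from the standard colouring of its source, and it
left-divides $g^*\phi(g)$. Cancelling~$g^*$ gives $D_1 \dive \phi(g)$.

On the other hand, $f$ transforms $(i,j,k)$ into $(j,k,i)$, so $\phi(f)$
transforms $(i,j,k)$ into $(k,i,j)$. A further step~$D_1$ has type~$(i,j)$, so
$\phi(f)D_1$ is simple. It left-divides $\phi(f)\phi(g)$, and it is longer
than~$\phi(f)$. Hence $(\phi(f),\phi(g))$ is not normal.
\end{proof}

\end{document}
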